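\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DX}{{\Delta x}}
\newcommand{\tv}{\mathrm{TV}\,}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp decay rates for the damped wave equation]
{Sharp decay rates for the damped semilinear wave equation on a bounded 1d domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L50, 35B40, 35L20}

\begin{document}

\begin{abstract}
We determine how fast the solutions of the one-dimensional wave equation with damping
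$2k(x)g(u_t)$, written as a first order system, approach equilibrium. Let $k\ge0$ be any
nontrivial integrable function and $g$ any nondecreasing, locally Lipschitz function. For all
bounded data, the $L^\infty$ distance from the stationary solution is bounded above and below,
up to constant factors in size and in time, by the solution of a scalar differential equation.
For $BV$ data the upper bound also holds for the well-balanced approximations, up to $O(\DX)$.
This removes the restrictions on the damping in a theorem of Amadori, Aqel and Dal Santo.
For nondegenerate $g$ we find the optimal exponential rate.

For $g(s)=|s|^\alpha s$ we prove that the energy satisfies
$t^{2/\alpha}E(t)\to\ell\in(0,\infty)$ for every nonzero Lipschitz solution and, when $k$ is
bounded and uniformly positive, for every nonzero solution of finite energy. This settles the
one-dimensional case of a problem of Haraux.
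\end{abstract}

\maketitle

\noindent\textbf{Keywords:} damped wave equation, localized and degenerate damping,
$L^\infty$ decay, lower energy bounds, well-balanced scheme.

\section{Introduction}

Our subject is the large time behaviour of the semilinear system
\begin{equation}\label{system}
\begin{cases}
\partial_t\rho+\partial_xJ=0,\\
\partial_tJ+\partial_x\rho=-2k(x)g(J),
\end{cases}
\qquad x\in I=[0,1],\quad t\ge0,
\end{equation}
under the conditions
\begin{equation}\label{data}
(\rho,J)(\cdot,0)=(\rho_0,J_0),\qquad J(0,t)=J(1,t)=J_b\in\R .
\end{equation}
Throughout the paper we assume that
\begin{gather}
k\in L^1(I),\qquad k\ge0,\qquad K:=\int_Ik(x)\,dx>0,\label{hyp-k}\\
g:\R\to\R\ \text{ is nondecreasing and locally Lipschitz.}\label{hyp-g}
\end{gather}
Thus the damping may be confined to any set of positive measure, and $g'$ may vanish. At times
we refer to the stronger condition
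\begin{equation}\label{k-pos}
0<k_1\le k(x)\le k_2 .
\end{equation}
If $J_b=g(0)=0$ and $\int_I\rho_0=0$, then $u=-\int_0^x\rho\,dy$ has $u_x=-\rho$, $u_t=J$ and
solves
\begin{equation}\label{wave}
u_{tt}-u_{xx}+2k(x)g(u_t)=0,\qquad u(0,t)=u(1,t)=0 .
\end{equation}
Its energy is $E(t)=\frac12\int_I(u_x^2+u_t^2)\,dx$.

Amadori, Aqel and Dal Santo \cite{AAD} studied well-balanced approximations of
\eqref{system}--\eqref{data} with mesh size $\DX$ and $BV$ data. They proved that the
$L^\infty$ distance from the stationary solution is at most $C\DX+C\ee^{-ct}$, provided that
\eqref{k-pos} holds, $g\in C^1$, $g'>0$ and
\begin{equation}\label{AAD-cond}
\ee^{2d_2}-2d_2<\ee^{2d_1},\qquad d_1=k_1\min g',\quad d_2=k_2\max g',
\end{equation}
the extrema being taken over an invariant interval for $J$. They asked about localized damping,
about $L^\infty$ data and about degenerate $g$. Bounded data were later treated in \cite{AA},
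for constant linear damping below a threshold. Exponential decay of $(u_x,u_t)$ in $L^p$ under
localized damping is studied in \cite{CMP} for nondegenerate $g$, and in \cite{KMJC,CN} for
linear $g$ and $1<p<\infty$. For degenerate $g$, Chitour, Kafnemer, Martinez and Mebkhout
\cite{CKMM} obtain almost optimal upper bounds when $1<p<\infty$; they list the sharp exponent
and the cases $p=1,\infty$ as open questions. For linear $g$, \eqref{system} is the
Goldstein--Taylor model, whose exponential relaxation on the torus with a degenerate coefficient
is known \cite{BS1,BS2}.

Lower bounds are less well understood. For $g(s)=|s|^\alpha s$ and constant $k$ the estimate
$E(t)\le Ct^{-2/\alpha}$ is classical \cite{Nakao,HZ}. For smooth data Haraux \cite{H09} proved
$E(t)\ge ct^{-3/\alpha}$ and the $L^\infty$ rate $t^{-2/(3\alpha)}$; see \cite{Alabau} for
further lower estimates. Optimality is known for boundary damping \cite{VM}. For interior
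damping, Problem~4.1 in \cite{H15} asks whether some solution has energy of exact order
$t^{-2/\alpha}$, and whether some solution does not. It is stated there as open for every domain
and every $\alpha>0$; see also \cite{HT}.

\smallskip
To state our results, let $\widetilde\rho(x)=C-2g(J_b)\int_0^xk\,dy$, where $C$ is such that
$\int_I\widetilde\rho=\int_I\rho_0$. The pair $(\widetilde\rho,J_b)$ is stationary. We measure
the deviation from it by $f=(f^+,f^-)$, where
\[
f^\pm=\tfrac12\big[(\rho-\widetilde\rho)\pm(J-J_b)\big],\qquad
\|f\|_p^p=\frac12\int_I\big(|f^+|^p+|f^-|^p\big)dx,\qquad
\|f\|_\infty=\max_\pm\|f^\pm\|_\infty .
\]
We write $f_0=f(\cdot,0)$, and $f^\DX$ for the approximate solution of \cite{AAD} with
$\DX=1/N$, which is recalled in Section~\ref{sec:approx}. The decay is governed by the solution
$Y$ of
\begin{equation}\label{ode}
\dot Y=-\Gamma(Y),\quad Y(0)=\|f_0\|_\infty,\qquad\text{where }\ \Gamma(s)=g(J_b+s)-g(J_b-s).
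\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{hyp-k}, \eqref{hyp-g} and let $R>0$. There are $C\ge1$ and $N_0$, depending only
on $k$ and on the Lipschitz constant of $g$ in $[J_b-2R,J_b+2R]$, such that the following holds
whenever $\|f_0\|_\infty\le R$.
\begin{itemize}
\item[(a)] For all $t\ge0$,
\begin{equation}\label{two-sided}
C^{-1}\,Y(Ct)\le\|f(t)\|_\infty\le C\,Y(t/C).
\end{equation}
\item[(b)] If $(\rho_0,J_0)\in BV(I)$ and $N\ge N_0$ is even, then for all $t\ge0$
\begin{equation}\label{scheme-bound}
\|f^\DX(t)\|_\infty\le\DX\,\big(\tv f_0^++\tv f_0^-\big)+C\,Y(t/C).
\end{equation}
\end{itemize}
\end{theorem}

The next three theorems make \eqref{two-sided} more precise. Suppose first that $g$ is
differentiable at $J_b$ and $\gamma=g'(J_b)>0$. Let $\omega_*$ be the decay rate, in the energy
norm, of the linearized equation $u_{tt}-u_{xx}+2\gamma k u_t=0$; that is, $\omega_*$ is the
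supremum of the $\omega$ for which $E(t)\le C_\omega\ee^{-2\omega t}E(0)$ for all its solutions.

\begin{theorem}\label{thm:exp}
Assume \eqref{hyp-k}, \eqref{hyp-g} and $\gamma=g'(J_b)>0$. Then $0<\omega_*\le\gamma K$. For
every $\omega<\omega_*$ and $R>0$ there is $C$ such that
\begin{equation}\label{exp}
\|f(t)\|_\infty\le C\ee^{-\omega t}\|f_0\|_\infty
\qquad\text{for all }t\ge0,\ \|f_0\|_\infty\le R .
\end{equation}
If $\omega>\omega_*$, then \eqref{exp} is false for every choice of $R$ and $C$.
\end{theorem}

We say that the damping is \emph{of power type} if $\Gamma(s)>0$ for $s>0$ and, for some
$0<\alpha\le\beta$ and $\Lambda\ge1$,
\begin{equation}\label{power}
\Lambda^{-1}r^{1+\beta}\le\frac{\Gamma(rs)}{\Gamma(s)}\le\Lambda r^{1+\alpha}
\qquad\text{for all }r,s\in(0,1].
\end{equation}

\begin{theorem}\label{thm:Lp}
Assume \eqref{hyp-k}, \eqref{hyp-g} and \eqref{power}. For every bounded $f_0\ne0$ there are
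$c,C>0$ such that
\[
c\,Y(t)\le\|f(t)\|_p\le C\,Y(t)\qquad\text{for all }t\ge0,\ 1\le p\le\infty .
\]
\end{theorem}

\begin{theorem}\label{thm:energy}
Let $\alpha>0$, $g(s)=|s|^\alpha s$, and let $u\not\equiv0$ solve \eqref{wave}. Assume either
\begin{itemize}
\item[(a)] \eqref{hyp-k} and $(u,u_t)(\cdot,0)\in(W^{1,\infty}\cap H^1_0)\times L^\infty$, or
\item[(b)] \eqref{k-pos} and $(u,u_t)(\cdot,0)\in H^1_0\times L^2$.
\end{itemize}
Then $\lim_{t\to\infty}t^{2/\alpha}E(t)$ exists and belongs to $(0,\infty)$.

On the other hand, if $\alpha>2$ and $k=\one_{(1/2,1)}$, then for every positive function
$\varphi(t)\to0$ there is a solution of finite energy with
$\limsup_{t\to\infty}E(t)/\varphi(t)=\infty$.
\end{theorem}

\begin{remark}
We comment on these statements.

\smallskip
\textbf{(i)} If $g'(J_b)>0$, then $Y$ decays exponentially. So \eqref{scheme-bound} is the
estimate of \cite[Theorem 1.1]{AAD}, without \eqref{k-pos} and without \eqref{AAD-cond}. When
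these two conditions hold, Remark~\ref{rem:rate} gives an explicit rate for the scheme which,
for large $N$, exceeds the one in \cite{AAD}.

\smallskip
\textbf{(ii)} By \eqref{two-sided}, all bounded solutions converge in $L^\infty$ to the
stationary state if and only if $g$ is not constant near $J_b$. For $J_b=0$ the exact order is
$t^{-1/\alpha}$ if $g(s)=|s|^\alpha s$, and $(\log t)^{-1/2}$ if
$g(s)=\ee^{-1/s^2}\operatorname{sgn}s$. For the one-sided damping $g(s)=\max\{s,0\}$ the decay
is exponential. Theorems~\ref{thm:main} and~\ref{thm:Lp} answer the questions of \cite{CKMM}
quoted above in the class of bounded data.

\smallskip
\textbf{(iii)} For $k\in BV$, $-\omega_*$ is the spectral abscissa of the linearized problem
\cite{CZ}. For constant $k$ one has
$\omega_*=\operatorname{Re}\big(\gamma k-\sqrt{\gamma^2k^2-\pi^2}\big)$.

\smallskip
\textbf{(iv)} Theorem~\ref{thm:energy}(b) solves \cite[Problem 4.1]{H15} on an interval: every
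nonzero solution has the exact rate $t^{-2/\alpha}$. The last part of the theorem shows that (a)
and (b) cannot be merged into one statement.

\smallskip
\textbf{(v)} Some cases are not covered. We do not prove lower bounds in $L^p$, $p<\infty$, for
$g$ flatter than every power. We do not treat unbounded data with localized damping and
$\alpha\le2$. The optimal rate $\omega_*$ is obtained for exact solutions only, not for the
scheme.
\end{remark}

The proofs follow the values of $f^\pm$ along the reflected characteristics, instead of the
wave sizes used in \cite{AAD}. In these coordinates both the exact and the approximate solutions
describe particles on a circle that exchange mass in pairs. The main point is that
$\|f\|_\infty+\|f\|_2$ is a strict Lyapunov functional over a time interval of length $2$: the
first term drops when $f$ is concentrated, and the second one when it is not. The lower bound
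in $L^p$ rests on the fact that, while the rescaled solution is small in $L^2$, a suitable
superlevel set of it cannot shrink.

Several tools are borrowed. Convex functionals of $f^\pm$ were used by Haraux \cite{H09}, and
comparison with a scalar equation is familiar from \cite{LT}. Averaging along characteristics is
classical for weakly nonlinear waves \cite{CK}, and an asymptotic gradient structure was used
for a nonlocal damping in \cite{GGH}. The linear step in Theorem~\ref{thm:exp} is an inequality
of Doeblin--Fortet type, close in spirit to the spectral results of \cite{NRL,Lichtner}.

Section~\ref{sec:prelim} introduces the characteristic coordinates and the notion of exchange
system. Section~\ref{sec:approx} shows that the scheme consists of two such systems.
Section~\ref{sec:lyap} contains the Lyapunov inequality, and the theorems are proved in
Section~\ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

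We subtract the stationary solution and replace $g$ by $g(J_b+\cdot)-g(J_b)$. From now on,
therefore, $J_b=0$, $g(0)=0$, $\int_I\rho_0=0$ and $\Gamma(s)=g(s)+|g(-s)|$. The problem becomes
\begin{equation}\label{kinetic}
\partial_tf^\pm\pm\partial_xf^\pm=\mp k(x)\,g(f^+-f^-),\qquad f^+=f^-\ \text{ at }x=0,1 .
\end{equation}
Let $\|f_0\|_\infty\le R$. We shall see that the sup norm does not increase, for exact and for
approximate solutions, so that only the values of $g$ in $[-2R,2R]$ matter. We make $g$ constant
on the two remaining half-lines and fix $L\ge1$ such that $g$ has Lipschitz constant at most
$L/2$. Then $\Gamma$ is $L$-Lipschitz and $\Gamma(s)\le Ls$. The flow $\Phi_t$ of \eqref{ode}
preserves order on $[0,\infty)$, and $\Gamma(\Phi_t(a))\ge\ee^{-Lt}\Gamma(a)$. Hence
\begin{equation}\label{flow}
\Phi_t(a)\ge\ee^{-Lt}a,\qquad
\frac{1-\ee^{-Lt}}{L}\,\Gamma(a)\le a-\Phi_t(a)\le t\,\Gamma(a).
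\end{equation}

Let $\hat f(y,t)$ be $2$-periodic in $y$, with $\hat f(\pm x,t)=f^\pm(x,t)$ for $0<x<1$, and set
\[
F(z,t)=\hat f(2z+t,t),\qquad z\in\T=\R/\Z .
\]
Then $\|F(\cdot,t)\|_{L^p(\T)}=\|f(t)\|_p$ and $\int_\T F(z,0)\,dz=0$. Given $(z,t)$, let
$y\in(-1,1]$ be congruent to $2z+t$ modulo $2$, and put
\[
\kappa(z,t)=k(|y|),\qquad\sigma(z,t)=\operatorname{sgn}y,\qquad z^t=-z-t\equiv z-y\pmod 1 .
\]
Thus $z^t$ labels the characteristic that crosses the characteristic $z$ at time $t$. For any
function $\phi(z,t)$ we write $\phi^*(z,t)=\phi(z^t,t)$. Problem \eqref{kinetic}, boundary
conditions included, takes the form
\begin{equation}\label{char}
\partial_tF=-\sigma\kappa\,g(J),\qquad J=\sigma(F-F^*).
\end{equation}
As usual, \eqref{char} is understood in integral form for almost every $z$; we omit the words
``almost every'' in what follows. Since $k\in L^1$, we can fix $\tau\in(0,1]$ such that
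\begin{equation}\label{tau}
\int_s^{s+\tau}\kappa(z,t)\,dt\le\frac1{4L}\qquad\text{for all }z,\,s .
\end{equation}
The integral equation is then a contraction in $L^\infty$ on time intervals of length $\tau$.
This gives a unique global solution for bounded data; compare \cite[Theorem 1.1]{AA}.

The following definition isolates the structure that \eqref{char} shares with the scheme. In it
$Z$ is either $\T$ or the subgroup $\T_N=N^{-1}\Z/\Z$. The Haar probability measure of $Z$ is
denoted by $dz$, and the measure of a set $A$ by $|A|$.

\begin{definition}\label{def:exchange}
Let $\nu$ be a positive measure on $Z$, absolutely continuous with respect to $dz$, with
$\nu(Z)\le K$. An \emph{exchange system} with measure $\nu$ consists of measure preserving
involutions $z\mapsto z^t$ of $Z$, of functions $\kappa\ge0$, $\sigma=\pm1$ and $q$ of $(z,t)$,
and of a function $F(z,t)$, bounded on bounded time intervals and absolutely continuous in $t$.
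With $J=\sigma(F-F^*)$, these are required to satisfy
\begin{gather}
\partial_tF=-\sigma\kappa q,\qquad(\sigma\kappa q)^*=-\sigma\kappa q,\label{E1}\\
qJ\ge0,\qquad|g(J/2)|\le|q|\le L|J|,\label{E2}\\
\int_s^{s+2}\kappa(z,t)\,\one_{\{\sigma(z,t)=\pm1\}}\,\phi(z^t)\,dt
=\int_Z\phi(z\mp x)\,d\nu(x)\label{E3}
\end{gather}
for all $z$, $s$ and all bounded measurable $\phi$.
\end{definition}

The solution of \eqref{char} is an exchange system with $q=g(J)$ and $d\nu=k\,dx$. Indeed, $y$
runs once through $(-1,1]$ in a time interval of length $2$. Adding a constant to $F$ preserves
the definition, and \eqref{E3} gives $\int_s^{s+2}\kappa\,dt\le2K$.

\begin{lemma}\label{lem:basic}
In an exchange system the mean of $F$ is constant, and for convex $\psi\in C^1$
\begin{equation}\label{entropy}
\frac d{dt}\int\psi(F)\,dz=-\frac12\int\kappa|q|\,|\psi'(F)-\psi'(F^*)|\,dz .
\end{equation}
In particular $\sup F$, $-\inf F$ and all the norms $\|F\|_p$ are nonincreasing. Moreover, let
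\[
X=\|F(s)\|_2^2-\|F(s+2)\|_2^2,\qquad D(z)=\int_s^{s+2}\kappa|q|\,dt .
\]
Then $|F(z,t)-F(z,s)|\le D(z)$ for $t\in[s,s+2]$ and, with integrals over $Z\times[s,s+2]$,
\begin{equation}\label{D}
X=\iint\kappa qJ,\qquad\|D\|_2^2\le2K\iint\kappa q^2\le2KLX .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E1} and the substitution $z\mapsto z^t$,
\[
\frac d{dt}\int\psi(F)\,dz=-\frac12\int\sigma\kappa q\,\big(\psi'(F)-\psi'(F^*)\big)\,dz .
\]
The function $\sigma q$ has the sign of $F-F^*$, which proves \eqref{entropy}. Suitable choices
of $\psi$ give the statements on the mean, on monotonicity and on $X$. The bound on $D$ follows
from the Cauchy--Schwarz inequality and \eqref{E2}.
\end{proof}

The same computation shows that the $L^2$ distance between two solutions of \eqref{char} is
nonincreasing, because $g$ is monotone. Hence the solution of finite energy with given data is
the limit in $C([0,\infty);L^2)$ of bounded solutions whose data converge in $L^2$. This is the
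usual solution given by the contraction semigroup. For \eqref{wave} we have $E=2\|F\|_2^2$.

\section{Approximate solutions}\label{sec:approx}

\subsection{The scheme}
We recall the construction of \cite[Section 3]{AAD}, which is based on the Riemann solver of
\cite{AG}. Let $N$ be even, $x_j=j/N$, $t^n=n/N$ and $\delta_j=\int_{x_{j-1}}^{x_j}k\,dx$. At
time $t^n$ the function $f^\DX$ takes constant values $f_i^{\pm,n}$ on the cells
$(x_i,x_{i+1})$, $0\le i<N$, starting from $f_i^{\pm,0}=f_0^\pm(x_i+)$. At an interior node
$x_j$ the Riemann problem gives
\begin{equation}\label{update}
\begin{gathered}
J_*+\delta_jg(J_*)=f^{+,n}_{j-1}-f^{-,n}_j,\\
f_j^{+,n+1}=f^{+,n}_{j-1}-\delta_jg(J_*),\qquad f_{j-1}^{-,n+1}=f^{-,n}_j+\delta_jg(J_*).
\end{gathered}
\end{equation}
At the boundary, $f_0^{+,n+1}=f_0^{-,n}$ and $f_{N-1}^{-,n+1}=f_{N-1}^{+,n}$. For
$t^n<t<t^{n+1}$, each component of $f^\DX$ takes in each cell only its values at $t^n$ and
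$t^{n+1}$, separated by a front of speed $\pm1$. We take $N$ so large that $L\delta_j\le1$ for
all $j$.

\subsection{Basic properties}
Let $\nu_N$ be the measure on $\T_N$ with mass $\delta_j$ at $j/N$, $1\le j\le N-1$, and no mass
at $0$.

\begin{lemma}\label{lem:scheme}
There are two exchange systems $F_0$, $F_1$ on $\T_N$, with measure $\nu_N$, such that the $2N$
numbers $F_e(z,t^n)$ are a rearrangement of the numbers $f_i^{\pm,n}$ for each $n$. Their means
satisfy
\begin{equation}\label{means}
|\mu_e|\le\DX\,(\tv f_0^++\tv f_0^-),\qquad e=0,1 .
\end{equation}
\end{lemma}

\begin{proof}
Index the values by $\Z/2N\Z$, setting $\hat f^n_i=f_i^{+,n}$ and $\hat f^n_{-1-i}=f_i^{-,n}$
for $0\le i<N$. Attach the label $m$ to the sequence $n\mapsto\hat f^n_{m+n}$. Let
$j\in(-N,N]$ be congruent to $m+n+1$ modulo $2N$. During the step from $t^n$ to $t^{n+1}$, the
label $m$ crosses the node $x_{|j|}$, to the right if $0<j<N$ and to the left if $j<0$. By
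\eqref{update} it interacts with the label $m-2j$. If $j=0$ or $j=N$, it is reflected without
change.

Even and odd labels therefore never interact. For $m=2i+e$ set $z=i/N$ and
$F_e(z,t^n)=\hat f^n_{m+n}$, and interpolate linearly in time. For $t^n\le t<t^{n+1}$ define
\[
z^t=z-j/N,\qquad\sigma=\operatorname{sgn}j,\qquad\kappa=N\delta_{|j|},\qquad q=g(J_*),
\]
except that $\kappa=q=0$ and $\sigma=1$ if $j\in\{0,N\}$. Then \eqref{E1} is a restatement of
\eqref{update}. In $2N$ consecutive steps $j$ takes each value once, which gives \eqref{E3}. At
time $t^n+\vartheta/N$, $0\le\vartheta<1$, we have
\[
J=J_*+(1-2\vartheta)\,\delta_{|j|}\,g(J_*),
\]
so that $|J-J_*|\le|J_*|/2$. Hence $J$ and $J_*$ have the same sign and
$|J|/2\le|J_*|\le2|J|$, and \eqref{E2} follows.

Finally, $\mu_e$ is $1/N$ times a sum that contains one value of $f_0^+$ and one value of
$f_0^-$ from each double cell $(x_{2l},x_{2l+2})$. If these values are replaced by the averages
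over the double cells, the sum becomes $\frac N2\int_I\rho_0=0$. This proves \eqref{means}.
\end{proof}

Since $\mu_e$ is conserved, the term of order $\DX$ in \eqref{scheme-bound} cannot be dropped.
For example, $\rho_0=0$ and $J_0(x)=x$ give $\mu_0=-\DX/4$.

\begin{lemma}\label{lem:nu}
There are $\eta,\lambda>0$, depending only on $k$, such that $\nu=k\,dx$ and $\nu=\nu_N$, for
all large $N$, satisfy
\begin{gather}
\nu(Z\setminus A)\ge K/4\qquad\text{if }|A|\le\eta,\label{N1}\\
\iint|\phi(z)-\phi(z-x)|^2\,dz\,d\nu(x)\ge\lambda\|\phi\|_2^2
\qquad\text{if }\textstyle\int\phi\,dz=0 .\label{N2}
\end{gather}
\end{lemma}

\begin{proof}
For large $N$ we have $\nu_N(Z)\ge K/2$. In both cases $\nu(A)$ is the integral of $k$ over a
set of measure at most $|A|$, and \eqref{N1} follows.

By Parseval's identity, \eqref{N2} holds if $4\int\sin^2(\pi nx)\,d\nu\ge\lambda$ for all
$n\ge1$; on $\T_N$ it suffices to take $n\le N/2$. The number
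\[
\lambda_0=\inf_{n\ge1}\int_Ik(x)\sin^2(\pi nx)\,dx
\]
is positive, because the integrals are positive and tend to $K/2$. This settles the case of
$\T$. Now let $n\le N/2$ and $s_j=\sin^2(\pi nx_j)$. For $x\in[x_{j-1},x_j]$, the value
$\sin\pi nx$ is a linear combination of $\sin\pi nx_{j-1}$ and $\sin\pi nx_j$ with coefficients
in $[0,1]$, since $\pi n/N\le\pi/2$. Hence $\sin^2\pi nx\le2(s_{j-1}+s_j)$. As $s_0=s_N=0$,
\[
\lambda_0\le2\sum_{j=1}^{N-1}(\delta_j+\delta_{j+1})s_j
\le4\int\sin^2(\pi nx)\,d\nu_N+2\int_0^{1-\DX}|k(x+\DX)-k(x)|\,dx .
\]
The last term tends to $0$ as $N\to\infty$, so we can take $\lambda=\lambda_0/2$.
\end{proof}

\section{The Lyapunov functional}\label{sec:lyap}

In this section $F$ is an exchange system with mean zero whose measure satisfies \eqref{N1} and
\eqref{N2}. The constants $c,C>0$ depend only on $K$, $L$, $\eta$, $\lambda$. Set
\[
V(t)=\|F(t)\|_\infty+\|F(t)\|_2 .
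\]

\begin{proposition}\label{prop:lyap}
There is $c\in(0,1/4]$ such that, for all $s\ge0$,
\[
V(s+2)\le V(s)-c\,\Gamma\big(cV(s)\big).
\]
\end{proposition}

\begin{proof}
We may take $s=0$ and $M=\|F(0)\|_\infty>0$. Both terms of $V$ are nonincreasing and
$V(0)\le2M$. It is therefore enough to show that one of the two terms drops by $c\,\Gamma(cM)$.

\smallskip
\textbf{Case 1: $\|F(0)\|_2^2\le\eta M^2/4$.} The set $A=\{z:F(z,0)>M/2\}$ has $|A|\le\eta$. Let
$w=M-F\ge0$. The derivative $\partial_tw=\sigma\kappa q$ has the sign of $w^*-w$, and its modulus
is at most $L\kappa|w^*-w|$. Hence $\partial_tw\ge-L\kappa w$. With $\theta=\ee^{-2KL}$ this gives
\begin{equation}\label{persist}
w(z,t)\ge\theta\,w(z,t')\qquad\text{for }0\le t'\le t\le2 .
\end{equation}
In particular $w(z,t)\ge\theta M/2$ for $z\notin A$.

Fix any $z$. If $w(z,t)\ge\theta M/4$ for some $t\in[0,2]$, then $w(z,2)\ge\theta^2M/4$ by
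\eqref{persist}. Otherwise $F-F^*=w^*-w\ge\theta M/4$ at all times when $z^t\notin A$. By
\eqref{E2} we then have, on the whole of $[0,2]$,
\[
\partial_tw+L\kappa w\ge\kappa\,\big|g(\sigma\theta M/8)\big|\,\one_{\{z^t\notin A\}} .
\]
We integrate this inequality and apply \eqref{E3} and \eqref{N1} to each sign of $\sigma$. The
result is
\[
w(z,2)\ge\frac{\theta K}4\,\Gamma(\theta M/8).
\]
Since $\Gamma(M)\le LM$, in both alternatives $F(z,2)\le M-c\,\Gamma(cM)$. The same argument
applies to $-F$, with $g$ replaced by $-g(-\,\cdot)$, which does not change $\Gamma$. Thus
$\|F(2)\|_\infty\le M-c\,\Gamma(cM)$.

\smallskip
\textbf{Case 2: $\|F(0)\|_2^2>\eta M^2/4$.} Let $X$ and $D$ be as in Lemma~\ref{lem:basic}.
Since $\|F(0)\|_2-\|F(2)\|_2\ge X/(2M)$, it suffices to prove that $X\ge cM\,\Gamma(cM)$.

Write $\phi=F(\cdot,0)$ and $J^0(z,t)=\sigma\,(\phi(z)-\phi(z^t))$, and denote positive and
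negative parts by the subscripts $\pm$. The function $\phi-\phi(\cdot-x)$ has mean zero and is
bounded by $2M$. By \eqref{E3} and \eqref{N2}, for either sign,
\[
\iint\kappa J^0_\pm\,dz\,dt=\iint|\phi(z)-\phi(z-x)|\,dz\,d\nu(x)
\ge\frac{\lambda\|\phi\|_2^2}{2M}\ge4aM,\qquad a=\frac{\lambda\eta}{32}.
\]
Also $|J-J^0|\le D(z)+D(z^t)$, so that \eqref{E3} and \eqref{D} give
\[
\iint\kappa|J-J^0|\le4K\|D\|_1\le4K(2KLX)^{1/2}.
\]
If the right-hand side is at least $aM$, then $X\ge cM^2\ge cL^{-1}M\,\Gamma(M)$ and we are done.
If not, then $\iint\kappa J_\pm\ge3aM$. With $b=aM/K$ it follows that
$\iint\kappa(J_\pm-b)_+\ge aM$ for either sign. By \eqref{E2},
\[
qJ\ge g(b/2)\,(J_+-b)_++|g(-b/2)|\,(J_--b)_+ ,
\]
and therefore $X\ge aM\,\Gamma(b/2)$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $\|F(0)\|_\infty\le2Y(0)$, then $\|F(t)\|_\infty\le C\,Y(t/C)$ for all $t\ge0$.
\end{proposition}

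\begin{proof}
Let $v_n=cV(2n)$, with $c$ from Proposition~\ref{prop:lyap}. Then $v_0\le Y(0)$ and, by
\eqref{flow},
\[
v_{n+1}\le v_n-c^2\,\Gamma(v_n)\le\Phi_{c^2}(v_n).
\]
Hence $v_n\le Y(c^2n)$. For $2n\le t\le2n+2$, using \eqref{flow} again, we obtain
\[
\|F(t)\|_\infty\le c^{-1}Y(c^2n)\le c^{-1}\ee^{L}\,Y(c^2t/2).\qedhere
\]
\end{proof}

\section{Long time behaviour}\label{sec:long}

Theorems~\ref{thm:main}, \ref{thm:exp} and \ref{thm:Lp} are proved in
Subsections~\ref{sub:main}, \ref{sub:exp} and \ref{sub:Lp} respectively.
Theorem~\ref{thm:energy} occupies the last two subsections.

\subsection{Two-sided bounds in $L^\infty$}\label{sub:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in \eqref{two-sided} follows from Lemma~\ref{lem:nu} and
Proposition~\ref{prop:upper}.

For the lower bound let $\Omega(t)=\sup F(t)-\inf F(t)$. This is nonincreasing and, since the
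mean is zero, $\|F\|_\infty\le\Omega\le2\|F\|_\infty$. After time $s$ we have
$|g(J)|\le\Gamma(\Omega(s))$. By \eqref{tau}, each $F(z,\cdot)$ varies by at most
$\Gamma(\Omega(s))/(4L)$ on $[s,s+\tau]$. With \eqref{flow} this gives
\[
\Omega(s+\tau)\ge\Omega(s)-\frac{\Gamma(\Omega(s))}{2L}\ge\Phi_{1/L}(\Omega(s)).
\]
Hence $\Omega(n\tau)\ge Y(n/L)$. For $n\tau\le t\le(n+1)\tau$ we conclude that
\[
2\|F(t)\|_\infty\ge Y\big((n+1)/L\big)\ge\ee^{-1}\,Y\big(t/(\tau L)\big).
\]

To prove (b), apply Proposition~\ref{prop:upper} to $F_e-\mu_e$, where $F_0,F_1$ are given by
Lemma~\ref{lem:scheme}. For $t^n\le t<t^{n+1}$ we get
\[
\|f^\DX(t)\|_\infty\le\|f^\DX(t^n)\|_\infty\le\max_e|\mu_e|+C\,Y(t^n/C).
\]
Now \eqref{scheme-bound} follows from \eqref{means} and \eqref{flow}.
\end{proof}

\begin{remark}\label{rem:rate}
Assume \eqref{k-pos} and $g'>0$, and let $d_1,d_2$ be as in \eqref{AAD-cond}. Each interaction
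in \eqref{update} replaces a value by a convex combination of itself and of its partner. The
weight of the partner lies between $d_1/(N+d_1)$ and $d_2/(N+d_2)$. In $N$ consecutive steps
each point of $\T_N$ meets every other one. So $F_e(t^{n+N})$ is obtained from $F_e(t^n)$ by a
stochastic matrix whose entries are all at least $d_1\ee^{-d_2}/(N+d_1)$. By Doeblin's argument,
the oscillation of $F_e$ contracts in each unit of time by the factor
$1-d_1\ee^{-d_2}/(1+d_1/N)$. As $N\to\infty$, the resulting rate tends to
$|\log(1-d_1\ee^{-d_2})|$.

Under \eqref{AAD-cond} this is larger than the rate
$\frac12|\log(\ee^{-2d_1}(\ee^{2d_2}-2d_2))|$ of \cite{AAD}, because
\[
(1-d_1\ee^{-d_2})^2<\ee^{-2d_1}(\ee^{2d_2}-2d_2)\qquad\text{for }0<d_1\le d_2 .
\]
Indeed, for $d_2=d_1$ this inequality reduces to $2+d_1<2\ee^{d_1}$. The derivative in $d_2$ is
at most $2d_1\ee^{-d_1}$ on the left, and at least $2(1-\ee^{-2d_1})\ge2d_1\ee^{-d_1}$ on the
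right.
\end{remark}

\subsection{Nondegenerate damping}\label{sub:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $S(t)$ be the solution operator of \eqref{kinetic} with $g(s)$ replaced by $\gamma s$. By
Lemma~\ref{lem:basic} it preserves means and positivity, and it contracts every $L^p$ norm. It
also fixes the constants. Let $|S(t)|_p$ be its norm on the functions of mean zero in $L^p$, so
that $\omega_*=-\lim_{t\to\infty}t^{-1}\log|S(t)|_2$.

\smallskip
\textbf{Step 1: $0<\omega_*\le\gamma K$.} Let $f$ and $h$ be two solutions of the linear
problem. Differentiation along characteristics shows that
\[
t\mapsto\int_I\big(f^+(t)\,h^-(T-t)+f^-(t)\,h^+(T-t)\big)\,dx
\]
is constant. So the adjoint of $S(T)$ is the conjugate of $S(T)$ by the exchange of the two
components. Let $P$ be the projection onto the functions of mean zero. Then $S(T)P$ has the same
norm in $L^1$ and in $L^\infty$, and the Riesz--Thorin theorem gives
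\begin{equation}\label{RT}
|S(T)|_2\le2\,|S(T)|_\infty .
\end{equation}
By Theorem~\ref{thm:main} the right-hand side decays exponentially, so $\omega_*>0$.

Nonnegative solutions satisfy $\partial_tF\ge-\gamma\kappa F$. Hence the solution with datum
$\one_A$, $A\subset\T$, is at least $\ee^{-2n\gamma K}\one_A$ at time $2n$. Testing with
$\one_A-|A|$ and letting $|A|\to0$, we find $|S(2n)|_2\ge\ee^{-2n\gamma K}$. Thus
$\omega_*\le\gamma K$.

\smallskip
\textbf{Step 2: $|S(t)|_\infty\le C_\omega\ee^{-\omega t}$ for $\omega<\omega_*$.} Let $F$ be a
solution of the linear problem with mean zero, and $H(z)=\sup_{0\le t\le2}|F(z,t)|$. Then
$H\le\|F(0)\|_\infty$, and $\|H\|_1\le C\|F(0)\|_2$ by \eqref{D}. Integrating
$\partial_tF+\gamma\kappa F=\gamma\kappa F^*$ and using \eqref{E3}, we get
\[
|F(z,2)|\le\ee^{-2\gamma K}|F(z,0)|+\gamma\int_Ik(x)\big(H(z-x)+H(z+x)\big)\,dx .
\]
Split $k$ into a bounded function and a function with small integral. For every $\varepsilon>0$
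this yields
\[
\|F(2)\|_\infty\le(\ee^{-2\gamma K}+\varepsilon)\|F(0)\|_\infty+C_\varepsilon\|F(0)\|_2 .
\]
Choose $\varepsilon$ so that $\ee^{-2\gamma K}+\varepsilon<\ee^{-2\omega}$. Since
$\|F(2n)\|_2\le C\ee^{-2\omega n}\|F(0)\|_2$, iteration proves the claim.

\smallskip
\textbf{Step 3: the nonlinear problem.} Let $W$ be the difference of the nonlinear and the
linear solution with the same datum, and let $J$ refer to the former. Then
\[
|\partial_tW|\le\kappa\big(\gamma|W|+\gamma|W^*|+|g(J)-\gamma J|\big),
\qquad|J|\le2\|f_0\|_\infty,\quad\gamma\le L/2 .
\]
We apply \eqref{tau} on successive intervals of length $\tau$. For each fixed $T$ we obtain
\begin{equation}\label{lin}
\|f(T)-S(T)f_0\|_\infty=o(\|f_0\|_\infty)\qquad\text{as }\|f_0\|_\infty\to0 .
\end{equation}
Let $\omega<\omega_*$. By Step~2 there is $T$ with $|S(T)|_\infty\le\frac12\ee^{-\omega T}$. By
\eqref{lin}, $\|f(T)\|_\infty\le\ee^{-\omega T}\|f_0\|_\infty$ for all $f_0$ in a small ball of
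$L^\infty$. This ball is invariant, and by Theorem~\ref{thm:main} all solutions with
$\|f_0\|_\infty\le R$ have entered it by a common time. This proves \eqref{exp}.

Conversely, suppose that \eqref{exp} holds for some $\omega$, $R$, $C$. Apply it to
$\varepsilon f_0$ and let $\varepsilon\to0$. Then \eqref{lin} gives
$|S(t)|_\infty\le C\ee^{-\omega t}$, and \eqref{RT} gives $\omega\le\omega_*$.
\end{proof}

\subsection{Degenerate damping}\label{sub:Lp}

\begin{proof}[Proof of Theorem~\ref{thm:Lp}]
Here the constants may depend on the solution. After enlarging $\Lambda$, condition
\eqref{power} holds for $0<s\le\max\{1,Y(0)\}$.

\smallskip
\textbf{Step 1: the upper bound.} Let $C$ be the constant in \eqref{two-sided} and
$r=(\Lambda C)^{-1/\alpha}$. By \eqref{power}, $W(t)=rY(t/C)$ satisfies $\dot W\le-\Gamma(W)$ and
$W(0)\le Y(0)$. Hence $W\le Y$, and there is $B\ge1$ such that
\begin{equation}\label{B}
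\|F(t)\|_\infty\le B\,Y(t)\qquad\text{for all }t\ge0 .
\end{equation}

\smallskip
\textbf{Step 2: the rescaled solution.} Put
\[
y_n=Y(2n),\qquad h_n=\frac{\Gamma(y_n)}{y_n},\qquad G_n=\frac{F(\cdot,2n)}{y_n},\qquad
e_n=\|G_n\|_2^2 .
\]
Then $y_n\to0$, $h_n\to0$ and $|G_n|\le B$. The lower bound in \eqref{two-sided} gives $e_n>0$.
By \eqref{flow},
\begin{equation}\label{growth}
y_n/y_{n+1}\ge1+ah_n,\qquad a=(1-\ee^{-2L})/L .
\end{equation}
From now on $n$ is large. The two inequalities in \eqref{power} give
$\Gamma(ry_n)\le Cr^{1+\alpha}\Gamma(y_n)$ for $0\le r\le2B$. So, for $t\in[2n,2n+2]$,
\begin{equation}\label{gJ}
|g(J)|\le Ch_ny_n\,(|J|/y_n)^{1+\alpha}\le Ch_n|J| .
\end{equation}
Let $X$ and $D$ be as in Lemma~\ref{lem:basic} with $s=2n$, and set $X_n=X/y_n^2$ and
$D_n=D/y_n$. Then $X_n\le e_n$, and \eqref{gJ} and \eqref{D} give
\begin{equation}\label{Dn}
D_n\le Ch_n,\qquad\|D_n\|_2^2\le Ch_nX_n\le Ch_ne_n .
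\end{equation}
Next, $|J|/y_n\le(|G_n|+D_n)(z)+(|G_n|+D_n)(z^t)$. We insert this in the first inequality of
\eqref{gJ} and use \eqref{E3} and \eqref{Dn}. The result is
\begin{align}
X_n&\le Ch_n\Big(\int|G_n|^{2+\alpha}\,dz+h_ne_n\Big),\label{Xn}\\
D_n(z)&\le Ch_n\big(|G_n(z)|^{1+\alpha}+\zeta_n+h_n^{1+\alpha}\big),\label{Dnz}
\end{align}
where
\[
\zeta_n=\sup_z\int_Ik(x)\big(|G_n(z-x)|^{1+\alpha}+|G_n(z+x)|^{1+\alpha}\big)\,dx .
\]
Finally, \eqref{growth} gives
\begin{equation}\label{step}
e_{n+1}\ge(1+ah_n)^2(e_n-X_n),\qquad|G_{n+1}|\ge(1+ah_n)(|G_n|-D_n).
\end{equation}

\smallskip
\textbf{Step 3: a superlevel set.} Let $A_n=\{z:|G_n(z)|\ge\theta\}$. We claim that there are
$\theta,\varepsilon>0$ and $n_0$ such that, for $n\ge n_0$:
\begin{itemize}
\item[(i)] $e_{n+1}\ge e_n/2$;
\item[(ii)] if $e_{n+1}<e_n$, then $|A_n|>\theta^\alpha e_n$;
\item[(iii)] if $e_n\le\varepsilon$, then $A_n\subset A_{n+1}$ up to a null set.
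\end{itemize}
We choose $\theta$ first, and then $\varepsilon$ and $n_0$; the constants $C$ below do not
depend on them. We require in particular that $h_n\le\min\{\theta,\theta^\alpha,1/a\}$ for
$n\ge n_0$. We use repeatedly that $(1+x)(1-x/2)\ge1$ for $0\le x\le1$.

By \eqref{Xn}, $X_n\le Ch_ne_n$, and (i) follows from \eqref{step}.

To prove (ii), suppose that $|A_n|\le\theta^\alpha e_n$. Then
\[
\int|G_n|^{2+\alpha}\,dz\le\theta^\alpha e_n+B^{2+\alpha}|A_n|\le C\theta^\alpha e_n ,
\]
so that $X_n\le C\theta^\alpha h_ne_n$. If $C\theta^\alpha\le a/2$, then \eqref{step} gives
$e_{n+1}\ge e_n$.

To prove (iii), note that $|A_n|\le e_n/\theta^2$ and
\[
\zeta_n\le2K\theta^{1+\alpha}+2B^{1+\alpha}\sup_{|A|\le|A_n|}\int_Ak\,dx .
\]
Hence we can choose $\varepsilon$ so that $e_n\le\varepsilon$ implies
$\zeta_n\le(2K+1)\theta^{1+\alpha}$. Let $e_n\le\varepsilon$ and $z\in A_n$. If
$|G_n(z)|\le2\theta$, then $D_n(z)\le Ch_n\theta^{1+\alpha}$ by \eqref{Dnz}. For
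$C\theta^\alpha\le a/2$ this gives
\[
|G_{n+1}(z)|\ge\theta\,(1+ah_n)(1-C\theta^\alpha h_n)\ge\theta .
\]
If $|G_n(z)|>2\theta$, then $|G_{n+1}(z)|\ge2\theta-Ch_n\ge\theta$ by \eqref{Dn}, once $n_0$ is
large. The claim is proved.

\smallskip
\textbf{Step 4: the lower bound.} Let $\varepsilon'=\min\{\varepsilon/2,e_{n_0}\}>0$. Suppose
that $e_n<\varepsilon'$ for some $n>n_0$, and let $m$ be the last index in $[n_0,n)$ with
$e_m\ge\varepsilon'$. Then $e_{m+1}<e_m$, so $|A_m|>\theta^\alpha\varepsilon'$ by (ii). By (i),
$e_m\le2e_{m+1}\le\varepsilon$. Thus (iii) applies to all the indices $m,\dots,n-1$, and
\[
e_n\ge\theta^2|A_n|\ge\theta^2|A_m|\ge\theta^{2+\alpha}\varepsilon' .
\]
Therefore $\inf_ne_n>0$. By \eqref{B}, $\|F(2n)\|_1\ge e_ny_n/B\ge cy_n$. Since $\|F\|_1$ is
nonincreasing and $Y(t+2)\ge\ee^{-2L}Y(t)$, we obtain $\|F(t)\|_1\ge cY(t)$ for all $t$. The
theorem follows because $\|F\|_1\le\|F\|_p\le\|F\|_\infty$.
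\end{proof}

\subsection{The limit of the rescaled energy}
In the rest of the paper $g(s)=|s|^\alpha s$.

\begin{proof}[Proof of Theorem~\ref{thm:energy}(a)]
Here $Y(t)$ is of exact order $t^{-1/\alpha}$ for $t\ge1$. We now normalize by setting
$G_n=n^{1/\alpha}F(\cdot,2n)$. By Theorem~\ref{thm:Lp}, the sequence $G_n$ is bounded in
$L^\infty$ and $\inf_{n\ge1}\|G_n\|_2>0$. Since $E=2\|F\|_2^2$ is monotone, it suffices to prove
that $\|G_n\|_2$ converges. Define
\begin{align*}
\mathcal A\phi(z)&=\int_Ik(x)\big[g(\phi(z)-\phi(z-x))+g(\phi(z)-\phi(z+x))\big]\,dx,\\
\mathcal L(\phi)&=\frac1{2+\alpha}\iint k(x)\,|\phi(z)-\phi(z-x)|^{2+\alpha}\,dz\,dx
-\frac{\|\phi\|_2^2}{2\alpha},
\end{align*}
and $\mathcal R(\phi)=\phi/\alpha-\mathcal A\phi$. The $L^2$ gradient of $\mathcal L$ is
$-\mathcal R$, and a direct computation gives
\begin{equation}\label{euler}
\langle\mathcal R(\phi),\phi\rangle=-\tfrac12\|\phi\|_2^2-(2+\alpha)\,\mathcal L(\phi).
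\end{equation}
On $[2n,2n+2]$ the function $F(z,\cdot)$ varies by $O(n^{-1-1/\alpha})$, and $g'=O(1/n)$ on the
range of $J$. By \eqref{char} and \eqref{E3}, uniformly in $z$,
\[
F(\cdot,2n+2)=F(\cdot,2n)-\mathcal AF(\cdot,2n)+O(n^{-2-1/\alpha}).
\]
With $\mathcal R_n=\mathcal R(G_n)$ this becomes
\[
G_{n+1}=G_n+n^{-1}\mathcal R_n+O(n^{-2})\qquad\text{in }L^\infty .
\]
Since $|s|^{2+\alpha}$ is of class $C^2$, Taylor's formula yields
\[
\mathcal L(G_{n+1})=\mathcal L(G_n)-n^{-1}\|\mathcal R_n\|_2^2+O(n^{-2}).
\]
The sequence $\mathcal L(G_n)$ is bounded. Hence it converges, and
$\sum_nn^{-1}\|\mathcal R_n\|_2^2<\infty$.

Moreover $\|\mathcal R_{n+1}-\mathcal R_n\|_\infty=O(1/n)$. So $\|\mathcal R_n\|_2\ge\varepsilon$
implies $\|\mathcal R_m\|_2\ge\varepsilon/2$ for $n\le m\le(1+c\varepsilon)n$. The convergence of
the series allows this for only finitely many $n$. Thus $\mathcal R_n\to0$ in $L^2$, and
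\eqref{euler} shows that $\|G_n\|_2^2$ converges.
\end{proof}

\subsection{Solutions of finite energy}

\begin{proposition}\label{prop:smooth}
Assume \eqref{k-pos}. For every $t>0$, the norm $\|f(t)\|_\infty$ is bounded by a constant that
depends only on $t$, $\alpha$, $k_1$, $k_2$ and on a bound for $\|f_0\|_2$.
\end{proposition}

\begin{proof}
By approximation we may assume that $f_0$ is bounded. The constants below depend only on
$\alpha$, $k_1$, $k_2$ and on an exponent $p\ge2$. Double integrals are over $\T\times[0,1]$. Set
\[
Q=1+\|F(0)\|_p^p,\qquad H(z)=\sup_{0\le t\le1}|F(z,t)|,\qquad
\varepsilon=\frac2{2+\alpha},\qquad m=p-1+\varepsilon .
\]
From \eqref{entropy} with $\psi(s)=|s|^p$ we get
\begin{equation}\label{diss}
\iint|J|^{2+\alpha}|F|^{p-2}\le CQ .
\end{equation}
By Young's inequality, $|F|^\varepsilon|J|^{1+\alpha}\le|F|^2+|J|^{2+\alpha}$. Hence
\[
\big|\partial_t|F|^m\big|\le C\big(|F|^p+|J|^{2+\alpha}|F|^{p-2}\big).
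\]
Since $m\le p$, integration gives
\begin{equation}\label{H}
\int_\T H^m\,dz\le CQ .
\end{equation}
Where $|F|>2|F^*|$ we have $|F|^{p+\alpha}\le C|J|^{2+\alpha}|F|^{p-2}$. Elsewhere we have
$|F|^{2m}\le2^mH(z)^mH(z^t)^m$, and for each $z$ the point $z^t$ runs once through $\T$ in a unit
of time. Note also that $2m\ge p+2\varepsilon$. With $\chi=\min\{\alpha,2\varepsilon\}$,
\eqref{diss} and \eqref{H} therefore give $\iint|F|^{p+\chi}\le CQ^2$. The norms are
nonincreasing in time, so
\[
\|F(t)\|_{p+\chi}^{p+\chi}\le CQ^2/t\qquad\text{for }0<t\le1 .
\]
We start from $p=2$ and apply this estimate finitely many times. In an arbitrarily short time we
reach a bound in $L^p$ for some $p\ge2+\alpha$.

Take that time as the new origin. Now $m\ge1+\alpha$. Distinguishing the same two cases as
above, we find
\[
\partial_t|F|\le-c|F|^{1+\alpha}+C\,H(z^t)^{1+\alpha}.
\]
The function $(c\alpha t)^{-1/\alpha}+C\int_0^tH(z^s)^{1+\alpha}\,ds$ is a supersolution and is
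infinite at $t=0$. Hence, for $0<t\le1$,
\[
|F(z,t)|\le(c\alpha t)^{-1/\alpha}+C\int_\T H^{1+\alpha},
\]
and the last integral is bounded by \eqref{H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}(b)]
By continuity in $L^2$, we have $f(t_0)\ne0$ for some $t_0>0$. By Proposition~\ref{prop:smooth},
$f(t_0)$ is bounded. Part (a) applies with $t_0$ as initial time.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:energy}]
Let $\alpha>2$ and $k=\one_{(1/2,1)}$. We show that a narrow pulse is almost totally reflected at
$x=1/2$.

Fix $\psi_*\in C_c^\infty((1,2))$ with $\int\psi_*=0$ and $\|\psi_*\|_2=1$. For $0<w<1/4$ let
$\psi_w$ be the $1$-periodic function equal to $w^{-1/2}\psi_*(x/w)$ on $[0,1]$. Fix
$\mu\in(1,\alpha/2)$ and put $l=w^\mu$ and $b(t)=2\psi_w(1/2-t)$. Define
\begin{align*}
r&=\psi_w(x-t)+\psi_w(-x-t),& j&=\psi_w(x-t)-\psi_w(-x-t)&&\text{for }x\le1/2,\\
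r&=b(t)\big(1-(x-1/2)/l\big)_+,& j&=0&&\text{for }x\ge1/2 .
\end{align*}
The functions $r$ and $j$ are Lipschitz, and $j$ vanishes at $x=0$ and on the support of $k$. For
$x<1/2$ they satisfy $r_t+j_x=j_t+r_x=0$. At integer times $r=j=\psi_w$. Testing \eqref{system}
with $(r,j)$, we obtain for every bounded solution and every integer $T\ge1$
\[
\Big[\int_I(\rho+J)\,\psi_w\,dx\Big]_{t=0}^{t=T}
=\int_0^T\!\!\int_{1/2}^{1/2+l}(\rho\,r_t+J\,r_x)\,dx\,dt .
\]
If $E(0)\le1$, then $\|\rho(t)\|_2\le\sqrt2$ and $\iint k|J|^{2+\alpha}\le1$ by the energy
identity. By H\"older's inequality the right-hand side is, in modulus, at most
\begin{equation}\label{error}
Cl^{1/2}\|\dot b\|_{L^1(0,T)}+l^{-\frac1{2+\alpha}}\|b\|_{L^{\frac{2+\alpha}{1+\alpha}}(0,T)}
\le CT\Big(w^{\frac{\mu-1}2}+w^{\frac{\alpha/2-\mu}{2+\alpha}}\Big).
\end{equation}
By approximation, the same bound holds for all solutions with $E(0)\le1$. It tends to $0$ as
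$w\to0$.

Choose integers $T_n\to\infty$ with $\varphi(T_n)\le8^{-n}$. Then choose $w_n$ such that
$w_{n+1}<w_n/2$ and the right-hand side of \eqref{error}, for $T=T_n$ and $w=w_n$, is at most
$2^{-n}$. The functions $\psi_{w_n}$ have disjoint supports. Take
\[
\rho_0=J_0=\sum_{n\ge1}2^{-n}\psi_{w_n},
\]
so that $\int_I\rho_0=0$ and $E(0)=1/3$. Then
\[
2\sqrt{E(T_n)}\ge\int_I(\rho+J)(x,T_n)\,\psi_{w_n}(x)\,dx\ge2^{1-n}-2^{-n}=2^{-n}.
\]
Hence $E(T_n)/\varphi(T_n)\ge2^{n-2}$, which tends to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alabau} F. Alabau-Boussouira, New trends towards lower energy estimates and optimality
for nonlinearly damped vibrating systems, \emph{J. Differential Equations} 249 (2010),
1145--1178.

\bibitem{AA} D. Amadori and F. Aqel, On the decay in $W^{1,\infty}$ for the 1D semilinear damped
wave equation on a bounded domain, arXiv:2009.00731.

\bibitem{AAD} D. Amadori, F. Aqel and E. Dal Santo, Decay of approximate solutions for the damped
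semilinear wave equation on a bounded 1d domain, \emph{J. Math. Pures Appl.} 132 (2019),
166--206; arXiv:1807.01968.

\bibitem{AG} D. Amadori and L. Gosse, Error estimates for well-balanced and time-split schemes on
a locally damped wave equation, \emph{Math. Comp.} 85 (2016), 601--633.

\bibitem{BS1} \'E. Bernard and F. Salvarani, On the exponential decay to equilibrium of the
degenerate linear Boltzmann equation, \emph{J. Funct. Anal.} 265 (2013), 1934--1954.

\bibitem{BS2} \'E. Bernard and F. Salvarani, Optimal estimate of the spectral gap for the
degenerate Goldstein--Taylor model, \emph{J. Stat. Phys.} 153 (2013), 363--375.

\bibitem{CK} S. C. Chikwendu and J. Kevorkian, A perturbation method for hyperbolic equations
with small nonlinearities, \emph{SIAM J. Appl. Math.} 22 (1972), 235--258.

\bibitem{CKMM} Y. Chitour, M. Kafnemer, P. Martinez and B. Mebkhout, $L^p$ asymptotic stability
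of 1D damped wave equation with nonlinear distributed damping, arXiv:2406.12085.

\bibitem{CMP} Y. Chitour, S. Marx and C. Prieur, $L^p$-asymptotic stability analysis of a 1D wave
equation with a nonlinear damping, \emph{J. Differential Equations} 269 (2020), 8107--8131.

\bibitem{CN} Y. Chitour and H.-M. Nguyen, Exponential decay of solutions of damped wave equations
in one dimensional space in the $L^p$ framework for various boundary conditions,
\emph{ESAIM Control Optim. Calc. Var.} 30 (2024); arXiv:2212.09164.

\bibitem{CZ} S. Cox and E. Zuazua, The rate at which energy decays in a damped string,
\emph{Comm. Partial Differential Equations} 19 (1994), 213--243.

\bibitem{GGH} M. Ghisi, M. Gobbino and A. Haraux, Quantization of energy and weakly turbulent
profiles of solutions to some damped second-order evolution equations,
\emph{Adv. Nonlinear Anal.} 8 (2019), 902--927.

\bibitem{H09} A. Haraux, $L^p$ estimates of solutions to some non-linear wave equations in one
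space dimension, \emph{Int. J. Math. Model. Numer. Optim.} 1 (2009), 146--154.

\bibitem{H15} A. Haraux, Some simple problems for the next generations, arXiv:1512.06540.

\bibitem{HT} A. Haraux and L. Tebou, Energy decay estimates for the wave equation with
supercritical nonlinear damping, arXiv:2204.11494.

\bibitem{HZ} A. Haraux and E. Zuazua, Decay estimates for some semilinear damped hyperbolic
problems, \emph{Arch. Rational Mech. Anal.} 100 (1988), 191--206.

\bibitem{KMJC} M. Kafnemer, B. Mebkhout, F. Jean and Y. Chitour, $L^p$-asymptotic stability of 1D
damped wave equations with localized and linear damping,
\emph{ESAIM Control Optim. Calc. Var.} 28 (2022), article 1.

\bibitem{LT} I. Lasiecka and D. Tataru, Uniform boundary stabilization of semilinear wave
equations with nonlinear boundary damping, \emph{Differential Integral Equations} 6 (1993),
507--533.

\bibitem{Lichtner} M. Lichtner, Spectral mapping theorem for linear hyperbolic systems,
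\emph{Proc. Amer. Math. Soc.} 136 (2008), 2091--2101.

\bibitem{Nakao} M. Nakao, Asymptotic stability of the bounded or almost periodic solution of the
wave equation with nonlinear dissipative term, \emph{J. Math. Anal. Appl.} 58 (1977), 336--343.

\bibitem{NRL} A. F. Neves, H. de Souza Ribeiro and O. Lopes, On the spectrum of evolution
operators generated by hyperbolic systems, \emph{J. Funct. Anal.} 67 (1986), 320--344.

\bibitem{VM} J. Vancostenoble and P. Martinez, Optimality of energy estimates for the wave
equation with nonlinear boundary velocity feedbacks, \emph{SIAM J. Control Optim.} 39 (2000),
776--797.

\end{thebibliography}

\end{document}
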